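\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title{\Large\bf Modular flavor symmetry of localized modes\\ with bulk magnetic flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the modular symmetry of localized zero modes on the $T^2/\Z_2$ orbifold with an arbitrary bulk magnetic flux $M$, Scherk--Schwarz phases and $\Z_2$ parity.
No Ansatz is needed once the localized modes are normalized in the same way as the bulk modes.
The modular weight equals the order of the pole at the fixed point.
In modular invariant backgrounds the flavor group is $S_3$ for $M\in4\Z$, $S_4$ for $M\in4\Z+2$, and $\Delta'(96)$ for odd $M$, independently of the size of the localized flux.
The $S_4'$ found earlier at $M=0$ reduces to $S_3$ when all modes are written in one gauge.
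Unequal localized fluxes can leave $D_4$ or $\Sigma(32)$ unbroken.
We give all the wave functions for $M\geq0$ in closed form, and show that Yukawa couplings of a simple-pole mode to two bulk modes obey the holomorphic anomaly equation of mixed mock modular forms.
\end{abstract}

\newpage

\section{Introduction}
\label{Intro}

Toroidal orbifolds \cite{Dixon} with magnetic fluxes give four-dimensional chiral theories whose couplings can be computed from wave functions \cite{Cremades}.
Fluxes can be spread over the bulk or concentrated at the fixed points \cite{Lee,Buchmuller}.
A flux of the second kind adds chiral zero modes localized at its fixed point.
These modes were counted in Ref.~\cite{Index} and constructed in Ref.~\cite{Zero} by blowing up the singularities.

The modular group of the torus acts on zero modes as a flavor symmetry, of the kind used in bottom-up model building \cite{Feruglio}.
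For bulk modes this action is well understood \cite{Revisit,ThreeGen,Almumin,Tatsuta}.
For localized modes on $T^2/\Z_2$, it was studied by Kobayashi, Otsuka, Takada and Uchida \cite{KOTU} in the absence of bulk flux.
They obtained $\Delta(6n^2)$ or its double cover $\Delta'(6n^2)$, with $n$ undetermined.
An Ansatz on the $T$ transformation, realized by specific wave functions, then led to $S_3$ or $S_4'$ according to the parity of the localized flux.
Models with both bulk and localized fluxes were left open.
Later work has treated massive modes on the blow-up manifold \cite{Massive}, including the shift of modular weights by localized fluxes \cite{Weights}, and incomplete modular multiplets \cite{More}.
The latter uses the matrices of Ref.~\cite{KOTU} for localized modes.
To our knowledge, their flavor symmetry in the presence of a bulk flux has not been determined.

In this paper, we determine it.
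We first note that $n$ can be changed at will by rescaling the modes with functions of the modulus, so that a normalization has to be specified.
We use the one which defines the weight and the flavor group of bulk modes: wave functions are holomorphic in the modulus and have the minimal K\"ahler metric in the orbifold limit.
We prove that this fixes the weight and the representation, and gives
\begin{align}
n=\frac{4}{\gcd(M,4)}
\label{eq:n}
\end{align}
for every bulk flux $M$.
Thus only $n=1,2,4$ occur.
We realize all three cases by explicit wave functions, find the symmetry left by general localized fluxes and Scherk--Schwarz (SS) phases, and compute the Yukawa couplings of one localized mode to two bulk modes.

This paper is organized as follows.
Section~\ref{sec:review} reviews the magnetized orbifold, the modular transformation and the localized modes.
In section~\ref{sec:main}, we derive the flavor symmetry in subsection~\ref{subsec:general}, construct the wave functions in subsection~\ref{subsec:wave}, treat unequal localized fluxes in subsection~\ref{subsec:pattern}, and study Yukawa couplings in subsection~\ref{subsec:yukawa}.
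Section~\ref{sec:conclusion} contains our conclusions.
Appendix~\ref{ap:cap} derives the inner product on the blow-up manifold, and Appendix~\ref{ap:theta} collects relations among theta functions.

\section{Review of magnetized $T^2/\Z_2$ orbifold}
\label{sec:review}

\subsection{Bulk magnetic flux and bulk modes}

We write $T^2=\mathbb{C}/\Lambda$ with $\Lambda=\Z+\Z\tau$, and define
\begin{align}
y=\im\tau,\qquad \kappa=\frac{\pi M}{y},\qquad E(u,v)=\frac{\im(\bar uv)}{y},
\end{align}
where $M\in\Z$ is the bulk flux. Note that $E(1,\tau)=1$.
With the gauge potential $\kappa\,\im(\bar z\,dz)$, zero modes of positive chirality obey
\begin{align}
\left(\partial_{\bar z}+\frac{\kappa}{2}z\right)\psi=0 .
\label{eq:dirac}
\end{align}
This operator commutes with the magnetic translations
\begin{align}
(t_w\psi)(z)=e^{\pi iME(w,z)}\psi(z-w),\qquad t_ut_v=e^{\pi iME(u,v)}t_{u+v}.
\label{eq:transl}
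\end{align}
For $\lambda\in\Lambda$, the boundary conditions on $T^2/\Z_2$ are
\begin{align}
&\psi(z+\lambda)=\chi(\lambda)e^{\pi iME(\lambda,z)}\psi(z),\qquad \psi(-z)=(-1)^m\psi(z),
\label{eq:bc}\\
&\chi(u+v\tau)=(-1)^{2\alpha_1u+2\alpha_2v+Muv},\notag
\end{align}
with SS phases $\alpha_1,\alpha_2\in\{0,1/2\}$ and parity $m\in\{0,1\}$.
The first condition is the same as $t_\lambda\psi=\chi(\lambda)\psi$.

The regular solutions are the bulk modes $\psi_{\rm B}^A$.
For $M>0$ they are constant linear combinations of the functions \cite{Cremades,Zero}
\begin{align}
e^{\pi iMz\frac{\im z}{y}}\,
\vartheta\begin{bmatrix}(j+\alpha_1)/M\\-\alpha_2\end{bmatrix}(Mz,M\tau),
\qquad
\vartheta\begin{bmatrix}a\\b\end{bmatrix}(z,\tau)=\sum_{l\in\Z}e^{\pi i\tau(l+a)^2+2\pi i(l+a)(z+b)},
\label{eq:bulk}
\end{align}
and can be normalized by
\begin{align}
\int_{T^2}\frac{d^2z}{y}\,\overline{\psi_{\rm B}^A}\,\psi_{\rm B}^B=y^{-1/2}\delta_{AB}.
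\label{eq:bulknorm}
\end{align}
We always integrate over the covering torus, with its area set to one.

\subsection{Modular transformation}

An element $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $\Gamma=SL(2,\Z)$ acts by
\begin{align}
\gamma(z,\tau)=\left(\frac zJ,\gamma\tau\right),\qquad \gamma\tau=\frac{a\tau+b}{J},\qquad J=c\tau+d .
\end{align}
We use the generators $S=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
The transformation rescales $\Lambda$ to $\Lambda/J$, and leaves $E$, $|z|^2/y$ and $d^2z/y$ invariant.
Wave functions have weight $k$ and representation $\rho$ if
\begin{align}
\psi^A(\gamma(z,\tau))=J^k\sum_B\rho(\gamma)_{AB}\,\psi^B(z,\tau),
\label{eq:modform}
\end{align}
and their flavor group is the image of $\rho$.
Bulk modes with $M>0$ have weight $1/2$ \cite{Revisit}.

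We denote by $\Gamma(N)$ the subgroup with $\gamma\equiv\mathbb{I}$ mod $N$.
The group $\Gamma(2)$ is generated by $-\mathbb{I}$, $T^2$ and $ST^2S^{-1}$, and $\Gamma/\Gamma(2)\simeq S_3$.

\subsection{Localized fluxes and localized modes}
\label{subsec:local}

The fixed points are $z_0=0$, $z_1=1/2$, $z_2=\tau/2$ and $z_3=(1+\tau)/2$.
Near $z_I$, a solution of Eq.~(\ref{eq:dirac}) has the expansion
\begin{align}
(t_{-z_I}\psi)(Z)=e^{-\kappa|Z|^2/2}\sum_jf_{I,j}[\psi]\,Z^j,\qquad Z=z-z_I.
\label{eq:laurent}
\end{align}
By Eq.~(\ref{eq:bc}), only $j\equiv m_I$ mod $2$ appear, where $m_I\in\{0,1\}$ is given by $(-1)^{m_I}=(-1)^m\chi(2z_I)$.

The localized flux at $z_I$ is labeled by an integer $\ell_I$. As in Ref.~\cite{Zero}, we take $\ell_I\geq0$.
Including the effect of the localized curvature, the fluxes are introduced by the singular gauge transformation
\begin{align}
\psi\to U\psi,\qquad U=\prod_{I=0}^3\left(\frac{\Theta_I}{|\Theta_I|}\right)^{\nu_I},\qquad \nu_I=2\ell_I-m_I,
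\label{eq:U}
\end{align}
where $\Theta_I$ is the $M=1$ bulk mode vanishing at $z_I$ (Appendix~\ref{ap:theta}).
The factor $U$ is common to all modes of the field.
We therefore work with $\psi$, and return to $U$ in subsection~\ref{subsubsec:gauge}.

The blow-up replaces the cone $|Z|<\epsilon\sqrt y$ by a spherical cap, where $\epsilon$ is the physical radius of the removed region.
As shown in Appendix~\ref{ap:cap}, $\psi$ continues regularly into the cap if and only if
\begin{align}
f_{I,j}[\psi]=0\qquad{\rm for}\quad j<-\nu_I .
\label{eq:allowed}
\end{align}
The zero modes are thus the solutions of Eqs.~(\ref{eq:dirac}), (\ref{eq:bc}) and (\ref{eq:allowed}).
Those with a pole are the localized modes.
We call the highest order of their poles the \emph{order} of the mode.
The integers $(M;\nu_0,\dots,\nu_3)$, whose sum is even, specify the whole background, since
\begin{align}
(-1)^m=(-1)^{\nu_0},\qquad \chi_I\equiv\chi(2z_I)=(-1)^{\nu_0+\nu_I}.
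\label{eq:chiI}
\end{align}

The K\"ahler metric of the four-dimensional fields is given by the inner product
\begin{align}
\langle\psi,\psi'\rangle=\int_{T^2}\frac{d^2z}{y}\,W\,\overline\psi\,\psi' .
\label{eq:inner}
\end{align}
Here $W=1$ outside the caps. In the cap at $z_I$, $W=W_I(s)$ with $s=|Z|/(\epsilon\sqrt y)\leq1$.
We only use that
\begin{align}
0<W_I(s)\leq{\rm const}\times s^{2\nu_I+2}\qquad(0<s\leq1)
\label{eq:Wbound}
\end{align}
and that $W_I(s)$ has a $\tau$-independent limit as $\epsilon\to0$.
The precise shape of the caps plays no role.

\section{Modular symmetry of localized modes with bulk flux}
\label{sec:main}

\subsection{Modular weight and flavor group}
\label{subsec:general}

The transformation $\gamma$ permutes $z_1,z_2,z_3$ through $\Gamma/\Gamma(2)\simeq S_3$, and hence permutes $\nu_1,\nu_2,\nu_3$.
The background is invariant under all of $\Gamma$ precisely when
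\begin{align}
\nu_1=\nu_2=\nu_3 .
\label{eq:equal}
\end{align}
We assume this until subsection~\ref{subsec:pattern}.
Since $\chi_1\chi_2\chi_3=(-1)^M$, it implies
\begin{align}
\chi(u+v\tau)=\omega^{2(u+v+uv)},\qquad \omega\equiv i^M .
\label{eq:chiinv}
\end{align}
These are the known modular invariant SS phases, $(0,0)$ for even $M$ and $(1/2,1/2)$ for odd $M$ \cite{ThreeGen}.

We call a set of localized modes $\psi^A(z,\tau)$ a \emph{multiplet} of weight $k'$ and representation $\rho'$ if the following conditions hold.
\begin{itemize}
\item[(i)] $e^{-\pi iMz\im z/y}\psi^A$ is holomorphic in $(z,\tau)$ away from the fixed points.
Equivalently, $\partial_{\bar\tau}\psi^A=0$ at fixed real coordinates $x_1,x_2$, where $z=x_1+\tau x_2$.
\item[(ii)] After each mode is multiplied by a normalization factor depending only on $\epsilon$, we have $\langle\psi^A,\psi^B\rangle\to y^{-k'}\delta_{AB}$ as $\epsilon\to0$.
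\item[(iii)] The modes obey Eq.~(\ref{eq:modform}) with $k'$ and $\rho'$.
\end{itemize}
These are the properties of the bulk modes in Eqs.~(\ref{eq:bulk}) and (\ref{eq:bulknorm}).
They are also the properties assumed for matter fields in modular flavor models \cite{Feruglio}.
We now find the possible $k'$ and $\rho'$ in three steps.

First, we determine how the poles transform.
The computation parallels that for values of Jacobi forms at torsion points \cite{EZ}.
For a mode of order $k$ and integers $p,q$, define
\begin{align}
R_{(p,q)}[\psi](\tau)=\lim_{z\to w}(z-w)^k\psi(z,\tau),\qquad w=\frac{p+q\tau}2 .
\end{align}
We collect the values for $(p,q)=(0,0),(1,0),(0,1),(1,1)$ in a row vector $R=(R_0,R_1,R_2,R_3)$, so that $R_I=f_{I,-k}$.
The boundary condition (\ref{eq:bc}) relates the copies of a fixed point:
\begin{align}
R_{(p+2u,q+2v)}=\chi(u+v\tau)\,\omega^{qu-pv}\,R_{(p,q)} .
\label{eq:shift}
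\end{align}
The last phase is the Aharonov--Bohm phase of the bulk flux.
Now put $\psi^\gamma(z,\tau)=J^{-k}\psi(\gamma(z,\tau))$, which is again a zero mode.
Since $J(p+q\gamma\tau)=(dp+bq)+(cp+aq)\tau$, we have
\begin{align}
R_{(dp+bq,\,cp+aq)}[\psi^\gamma](\tau)=R_{(p,q)}[\psi](\gamma\tau).
\label{eq:Rgamma}
\end{align}
For $S$, the labels $(1,0),(0,1),(1,1)$ go to $(0,-1),(1,0),(1,-1)$.
For $T$, they go to $(1,0),(1,1),(2,1)$.
Eqs.~(\ref{eq:chiinv}) and (\ref{eq:shift}) give
\begin{align}
R_{(0,-1)}=\omega^2R_2,\qquad R_{(1,-1)}=\omega^3R_3,\qquad R_{(2,1)}=\omega^3R_2 .
\end{align}
Hence
\begin{align}
R[\psi^\gamma](\tau)=R[\psi](\gamma\tau)\,\rho(\gamma),
\label{eq:Rrho}
\end{align}
with
\begin{align}
\rho(S)=\begin{pmatrix}1&0&0&0\\0&0&\omega^2&0\\0&1&0&0\\0&0&0&\omega\end{pmatrix},
\qquad
\rho(T)=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&0&0&1\\0&0&\omega&0\end{pmatrix}.
\label{eq:rho}
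\end{align}
We write $\rho=\mathbf 1\oplus\rho_{\mathbf 3}$.

Second, we show that (i) and (ii) force $R$ to be constant.
After the angular integration, a small fixed disk $|Z|<t_0\sqrt y$ around $z_I$ contributes
\begin{align}
\sum_j\overline{f_{I,j}[\psi]}\,f_{I,j}[\psi']\;y^j\;2\pi\int_0^{t_0}dt\;t^{2j+1}e^{-\pi Mt^2}W_I(t/\epsilon)
\end{align}
to Eq.~(\ref{eq:inner}), where $W_I(s)=1$ for $s>1$.
The terms with $j\geq0$ and the rest of the torus stay bounded as $\epsilon\to0$.
The term $j=-k$ grows like $g_k(\epsilon)$, where $g_1=\ln(1/\epsilon)$ and $g_k=\epsilon^{2-2k}$ for $k\geq2$.
For modes of order $k$, we therefore obtain
\begin{align}
\lim_{\epsilon\to0}\frac{\langle\psi,\psi'\rangle}{g_k(\epsilon)}=y^{-k}\sum_IN_{I,k}\,\overline{R_I[\psi]}\,R_I[\psi'] .
\label{eq:kahler}
\end{align}
The sum runs over the points at which a pole of order $k$ is allowed.
The constants are $N_{I,1}=2\pi$ and $N_{I,k}=2\pi\int_0^\infty ds\,s^{1-2k}W_I(s)|_{\epsilon=0}$ for $k\geq2$.
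They are positive, independent of $\tau$, and finite by Eq.~(\ref{eq:Wbound}).

Consider one member of a multiplet, of order $k$.
By (i) and Cauchy's formula, its coefficients $R_I(\tau)$ are holomorphic.
By (ii), after a constant rescaling,
\begin{align}
\sum_IN_{I,k}|R_I(\tau)|^2=y^{-\delta},\qquad\delta=k'-k .
\label{eq:rigid}
\end{align}
We apply the polarization argument familiar from Calabi's rigidity theorem \cite{Calabi}.
The logarithm of the left side is subharmonic, while $\partial_\tau\partial_{\bar\tau}\ln y^{-\delta}=\delta/(4y^2)$.
Thus $\delta\geq0$.
A function holomorphic in $\tau$ and antiholomorphic in $\tau'$ is fixed by its values at $\tau'=\tau$, so that
\begin{align}
\sum_IN_{I,k}R_I(\tau)\overline{R_I(\tau')}=\left(\frac{\tau-\bar\tau'}{2i}\right)^{-\delta}.
\end{align}
Suppose $\delta>0$, and differentiate $l$ times with respect to $\bar\tau'$ at $\tau'=i$.
Then every function $(\tau+i)^{-\delta-l}$, $l=0,1,2,\dots$, lies in the span of the four $R_I$.
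This is impossible, because these functions are linearly independent.
Hence $\delta=0$.
Applying $\partial_\tau\partial_{\bar\tau}$ to Eq.~(\ref{eq:rigid}) now gives $\sum_IN_{I,k}|\partial_\tau R_I|^2=0$.

Thus all members of the multiplet have order $k=k'$, and the matrix $C_{AI}=R_I[\psi^A]$ is constant.
Its rows are independent by (ii) and Eq.~(\ref{eq:kahler}).
Condition (iii) and Eq.~(\ref{eq:Rrho}) give
\begin{align}
\rho'(\gamma)\,C=C\,\rho(\gamma).
\end{align}
Since $\rho$ is unitary, $\rho'$ is equivalent to a subrepresentation of $\rho$.

Third, we identify the group $G$ generated by $\rho_{\mathbf 3}$.
The order of $\omega$ is the integer $n$ in Eq.~(\ref{eq:n}).
The diagonal elements of $G$ form the image of $\Gamma(2)$, which is generated by
\begin{align}
\rho_{\mathbf 3}(S^2)=\omega^2\mathbb{I},\quad
\rho_{\mathbf 3}(T^2)=\diag(1,\omega,\omega),\quad
\rho_{\mathbf 3}(ST^2S^{-1})=\diag(\omega,1,\omega).
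\end{align}
Multiplying the last two by the first gives $\diag(\omega^2,\omega^3,\omega^3)$ and $\diag(\omega^3,\omega^2,\omega^3)$.
As $2\cdot2-3\cdot3$ is odd, these generate the group $\Z_n\times\Z_n$ of all diagonal matrices of unit determinant whose entries are powers of $\omega$.
After conjugation by $\diag(1,1,\omega^2)$, $\rho_{\mathbf 3}(ST)$ is a cyclic permutation matrix.
It extends $\Z_n\times\Z_n$ to $\Delta(3n^2)$.
In the same basis,
\begin{align}
\rho_{\mathbf 3}(S)=\diag(\omega,\omega^{-1},1)\cdot\omega P_{12},
\end{align}
where $P_{12}$ exchanges the first two components.
The group $\langle\omega P_{12}\rangle$ normalizes $\Delta(3n^2)$.
It meets $\Delta(3n^2)$ trivially, since odd powers are odd permutations and $\det(-\mathbb{I})=-1$.
Therefore $G=\Delta(3n^2)\rtimes\langle\omega P_{12}\rangle$.

We have arrived at our main result.
\emph{For any bulk flux $M$, every multiplet of localized modes has modular weight equal to its order, and its representation is contained in $\mathbf 1\oplus\rho_{\mathbf 3}$ of Eq.~(\ref{eq:rho}).
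The flavor group of $\rho_{\mathbf 3}$ is}
\begin{align}
G\simeq\left\{
\begin{array}{ll}
\Delta(6)\simeq S_3&(M\in4\Z)\\
\Delta(24)\simeq S_4&(M\in4\Z+2)\\
\Delta'(96)\simeq\Delta(48)\rtimes\Z_4&(M\in2\Z+1)
\end{array}\right. .
\label{eq:main}
\end{align}
The last group has order $192$, and its quotient by $\{\pm\mathbb{I}\}$ is $\Delta(96)$.
For $M\in4\Z$, $\rho_{\mathbf 3}$ is the sum of a singlet and a doublet.
Otherwise it is irreducible, because the three components have distinct $\Z_n\times\Z_n$ charges and are permuted transitively.
For $\gamma\in\Gamma(2n)$, the labels in Eq.~(\ref{eq:Rgamma}) shift by $(2u,2v)$ with $u,v\in n\Z$, and the phase in Eq.~(\ref{eq:shift}) is trivial.
The three cases thus have level $2$, $4$ and $8$, which is also the order of $\rho(T)$.

Condition (ii) cannot be dropped.
Multiply the mode at $z_I$, $I=1,2,3$, by the nowhere vanishing holomorphic function $[\Theta_I(0,\tau)/\eta(\tau)]^\beta$.
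Here $\beta$ is real, and we take the branch that is positive on the imaginary axis.
This leaves $\rho_{\mathbf 3}(S)$ and the weight unchanged, and multiplies $\rho_{\mathbf 3}(T)$ by
\begin{align}
\diag\left(e^{\pi i\beta/6},e^{-\pi i\beta/12},e^{-\pi i\beta/12}\right).
\end{align}
For $M=0$ and $\beta=-12/n'$, the new $T$ matrix has order $2n'$ for any positive integer $n'$.
This is the freedom behind the undetermined integer of Ref.~\cite{KOTU}.
By Eq.~(\ref{eq:kahler}), the rescaling puts the factors $|\Theta_I(0,\tau)/\eta(\tau)|^{2\beta}$ into the K\"ahler metric.

\subsection{Specific wave functions}
\label{subsec:wave}

We now show that the multiplets allowed by the above argument exist.
Afterwards we restore the singular gauge transformation and compare with Ref.~\cite{KOTU}.

\subsubsection{Wave functions of localized modes}

We use two ingredients.
The first is the Klein form \cite{KL},
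\begin{align}
K(z,\tau)=\frac{\Theta_0(z,\tau)}{\partial_z\Theta_0(0,\tau)} .
\end{align}
It is the unique $M=1$ bulk mode with the boundary condition $\chi_*(u+v\tau)=(-1)^{u+v+uv}$ and $K\simeq z$ near the origin.
It is odd, vanishes only on $\Lambda$, and has weight $-1$ by uniqueness.

The second is a family of meromorphic functions $P_l^\sigma$, labeled by a character $\sigma:\Lambda\to\{\pm1\}$.
For $\sigma=1$ we start from the Weierstrass function, $P_2^1=\wp$.
For the three nontrivial characters we start from
\begin{align}
P_1^\sigma(z)=\frac{\Theta_I(z)}{\Theta_I(0)K(z)},\qquad I=1,2,3,
\end{align}
where $\sigma(\lambda)$ is the sign which the right side acquires under $z\to z+\lambda$.
In both cases we set $P_{l+1}^\sigma=-\partial_zP_l^\sigma/l$.
Then $P_l^\sigma$ has poles only on $\Lambda$, and
\begin{align}
P_l^\sigma(z+\lambda)=\sigma(\lambda)P_l^\sigma(z),\qquad P_l^\sigma(-z)=(-1)^lP_l^\sigma(z),\qquad P_l^\sigma\simeq z^{-l}.
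\end{align}
These properties determine $P_1^\sigma$ by Liouville's theorem.
Hence every $P_l^\sigma$, like $\wp$, depends only on the lattice and the character, and is multiplied by $J^l$ under $(z,\Lambda)\to(z/J,\Lambda/J)$.

For $w\in z_I+\Lambda$ and $k\equiv\nu_I$ mod $2$ with $1\leq k\leq\nu_I$, define
\begin{align}
\psi^k_{{\rm L},w}=t_w\left[K^M\,P_{M+k}^{\sigma_w}\right],\qquad
\sigma_w(\lambda)=\chi(\lambda)\,\chi_*(\lambda)^M\,(-1)^{ME(2w,\lambda)} .
\label{eq:wave}
\end{align}
The factors $(-1)^{Muv}$ cancel in $\sigma_w$, which is therefore a character.
The definition makes sense for $M+k\geq2$, and also for $M+k=1$ if $\sigma_w\neq1$.

This function solves Eq.~(\ref{eq:dirac}), because $K^M$ does.
It obeys $t_\lambda\psi=\chi(\lambda)\psi$, because $t_\lambda t_w=(-1)^{ME(2w,\lambda)}t_wt_\lambda$.
The bracket has parity $(-1)^k$, and the reflection turns $t_w$ into $t_{-w}=t_{-2w}t_w$.
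The parity of $\psi^k_{{\rm L},w}$ is thus $(-1)^k\chi_I=(-1)^m$.
Its only pole on the torus is at $w$, where it behaves as $(z-w)^{-k}$.

Condition (i) holds because $K$ and $P_l^\sigma$ are holomorphic in $\tau$ at fixed $(x_1,x_2)$, and $t_w$ does not depend on $\tau$ in these coordinates.
Condition (ii) follows from Eq.~(\ref{eq:kahler}).
For (iii), the scaling of $K$ and $P_l^\sigma$ gives
\begin{align}
\psi^k_{{\rm L},w/J}(z/J,\gamma\tau)=J^{-M}J^{M+k}\,\psi^k_{{\rm L},w}(z,\tau).
\label{eq:scaling}
\end{align}
A lattice shift of $w$ changes $\psi^k_{{\rm L},w}$ only by a constant phase, by Eq.~(\ref{eq:transl}).
Each transformed mode is therefore proportional to one of the original modes, and the factor can be read off from the pole.
We obtain
\begin{align}
\psi^k_{{\rm L},z_I}(\gamma(z,\tau))=(c\tau+d)^k\sum_{I'}\rho(\gamma)_{II'}\,\psi^k_{{\rm L},z_{I'}}(z,\tau).
\label{eq:exact}
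\end{align}
No bulk modes or modes of lower order appear on the right side, and the relation holds at finite $\epsilon$.

For $M\geq0$, with one exception, Eq.~(\ref{eq:wave}) gives $\ell_I$ modes at each $z_I$, as the index theorem \cite{Index} requires.
Together with the bulk modes they form a basis, since they can be used to remove all poles of any zero mode.
The localized spectrum is thus $\ell_0$ singlets and $\ell_1$ copies of $\rho_{\mathbf 3}$.

The exception is $M=0$, $\chi=1$, $k=1$.
There the zero modes are elliptic functions, whose residues sum to zero.
The modes of order one are then combinations of $\wp'(z)/[2(\wp(z)-\wp(z_I))]$, $I=1,2,3$.
These have residue $1$ at $z_I$ and $-1$ at $z_0$, have weight one, and are permuted by $S_3$.
For $M<0$, Eq.~(\ref{eq:wave}) gives the multiplets of all allowed orders $k\geq2-M$.

The smallest example with $\Delta'(96)$ is
\begin{align}
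(M;\nu_0,\nu_1,\nu_2,\nu_3)=(1;0,1,1,1).
\label{eq:example}
\end{align}
A bulk mode would have to vanish at three points, which is impossible for $M=1$.
There are thus exactly three generations, all localized and fixed by their residues.
They can be written as
\begin{align}
\left(\psi^1_{{\rm L},z_1},\psi^1_{{\rm L},z_2},\psi^1_{{\rm L},z_3}\right)=\pi\left(-F_1,\ iF_2,\ -e^{-\pi i/4}F_3\right),\quad
F_I=\Theta_I(0)\frac{\Theta_1(z)\Theta_2(z)\Theta_3(z)}{\Theta_I(z)^2}.
\label{eq:examplewave}
\end{align}
In Appendix~\ref{ap:theta}, we check Eq.~(\ref{eq:exact}) for these functions directly.

\subsubsection{Singular gauge transformation}
\label{subsubsec:gauge}

Under Eq.~(\ref{eq:equal}), $U$ is built from $\Theta_0$ and $\Theta_1\Theta_2\Theta_3$.
By Eq.~(\ref{eq:thetaST}), each of these transforms into itself up to a factor independent of $z$.
Multiplication by $y^{-\sum_I\nu_I/4}U$ therefore shifts all weights by $\sum_I\nu_I/2$, as in Ref.~\cite{Weights}, and multiplies all representation matrices by an overall phase.
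Both effects are the same for the bulk and localized modes of a field.
They cancel in gauge invariant couplings, in which the $\nu_I$ add up to zero.
The group modulo overall phases is $\Delta(6n^2)$, with the same $n$, in both gauges.

Now take $M=0$ and $\nu_I=2\ell$.
The functions of Ref.~\cite{KOTU} have the form
\begin{align}
y^{-\ell/2}\left(\frac{\Theta_I}{|\Theta_I|}\right)^{2\ell}h_I(z)^{\ell-a},\qquad a=0,\dots,\ell-1.
\label{eq:old}
\end{align}
Here $h_I$ is an elliptic function of weight two with a double pole at $z_I$, whose coefficient is $-3/\pi^2$ for $I=0$ and $-1/\pi^2$ otherwise.
The $h_I^{\ell-a}$ are permuted without phases, in agreement with Eq.~(\ref{eq:rho}) at $\omega=1$.
The phases which produce $S_4'$ for odd $\ell$ come entirely from the prefactor in Eq.~(\ref{eq:old}).

This prefactor contains the gauge transformation at $z_I$ only.
The four functions are therefore written in four different gauges.
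As modes of one field, they must all carry the same factor $y^{-2\ell}U$, which acquires the sign $(-1)^\ell$ under both $S$ and $T$.
Then
\begin{align}
\rho(S)\to(-1)^\ell\rho(S),\qquad\rho(T)\to(-1)^\ell\rho(T),
\end{align}
and the flavor group at $M=0$ is $S_3$ for odd $\ell$ as well.

\subsection{Unequal localized fluxes and general SS phases}
\label{subsec:pattern}

We now drop Eq.~(\ref{eq:equal}).
By Eq.~(\ref{eq:chiI}), this also covers all the remaining SS phases.
The unbroken subgroup consists of those $\gamma$ whose permutation preserves $(\nu_1,\nu_2,\nu_3)$.
The derivations of Eqs.~(\ref{eq:shift}) and (\ref{eq:Rgamma}), the proof that $R$ is constant, and the construction (\ref{eq:wave}) did not use Eq.~(\ref{eq:equal}).
They apply to this subgroup without change.

The subgroup always contains $\Gamma(2)$.
The modes at $z_0$ have $\rho=1$.
On the modes at $z_1,z_2,z_3$, Eqs.~(\ref{eq:shift}) and (\ref{eq:Rgamma}) give
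\begin{align}
\rho_{\mathbf 3}(-\mathbb{I})&=\diag(\chi_1,\chi_2,\chi_3),\notag\\
\rho_{\mathbf 3}(T^2)&=\diag(1,\chi_1\bar\omega,\chi_1\bar\omega),\\
\rho_{\mathbf 3}(ST^2S^{-1})&=\diag(\chi_2\bar\omega,1,\chi_2\bar\omega).\notag
\end{align}
If $\nu_1,\nu_2,\nu_3$ are all different, these matrices generate the flavor group, which is Abelian.

If exactly two are equal, we may choose the lattice basis so that $\nu_2=\nu_3$.
Then $\chi_1=\omega^2$, and the unbroken subgroup is $\Gamma_0(2)$, generated by $\Gamma(2)$ and $T$.
The modes at $z_1$ are singlets.
The pair at $z_2,z_3$ transforms by
\begin{align}
\rho_{\mathbf 2}(T)=\begin{pmatrix}0&1\\\omega&0\end{pmatrix},\qquad
\rho_{\mathbf 2}(ST^2S^{-1})=\begin{pmatrix}1&0\\0&\xi\end{pmatrix},\qquad
\rho_{\mathbf 2}(-\mathbb{I})=\xi\omega\,\mathbb{I},
\end{align}
where $\xi=\chi_2\bar\omega$.
The diagonal subgroup is generated by $\omega\mathbb{I}$, $\diag(1,\xi)$ and $\diag(\xi,1)$.
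If $\xi\neq1$, then $\omega$ is a power of $\xi$, and we obtain all $2\times2$ monomial matrices whose nonzero entries are powers of $\xi$.
If $\xi=1$, the group is generated by $\rho_{\mathbf 2}(T)$.
The flavor group of the pair is therefore
\begin{align}
\left\{
\begin{array}{ll}
\Sigma(32)\simeq(\Z_4\times\Z_4)\rtimes\Z_2&(M\ {\rm odd})\\
D_4\simeq(\Z_2\times\Z_2)\rtimes\Z_2&(M\ {\rm even},\ M/2+\nu_0+\nu_2\ {\rm odd})\\
\Z_{2n}&(M\ {\rm even},\ M/2+\nu_0+\nu_2\ {\rm even})
\end{array}\right. .
\label{eq:residual}
\end{align}
The backgrounds of Ref.~\cite{KOTU}, for which the remaining symmetry was found to be Abelian, belong to the last line.
A bulk flux or an SS phase can make it non-Abelian.

\subsection{Yukawa couplings}
\label{subsec:yukawa}

The modes (\ref{eq:wave}) in general have kinetic mixing with the bulk modes.
This mixing does not affect Eq.~(\ref{eq:kahler}), but it must be removed to find the physical coupling of a localized mode to two bulk modes.
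In this subsection all bulk fluxes are positive, and $\langle\ ,\ \rangle_0$ denotes the limit of Eq.~(\ref{eq:inner}) as $\epsilon\to0$.

For any integer $k\equiv\nu_I$ mod $2$, consider
\begin{align}
\widehat\psi^{\,k}_I=\sum_{\lambda\in\Lambda}\chi(\lambda)\,t_\lambda t_{z_I}\phi_k,\qquad\phi_k(z)=z^{-k}e^{-\kappa|z|^2/2}.
\label{eq:poincare}
\end{align}
For $k=1$, sums of this form were shown by Eguchi and Sugawara \cite{ES} to be the completed Appell--Lerch sums of Zwegers \cite{Zwegers}.
Related completions for higher poles appear in Refs.~\cite{DMZ,Olivetto}.
We derive the properties which we need.

The sum converges absolutely away from its poles.
It solves Eqs.~(\ref{eq:dirac}) and (\ref{eq:bc}), because the operators $\chi(\lambda)t_\lambda$ represent $\Lambda$ and the parity works as for Eq.~(\ref{eq:wave}).
For $k\geq1$, its only singular term in Eq.~(\ref{eq:laurent}) is $Z^{-k}$ at $z_I$.
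For $k\leq0$ it is a bulk mode.
Each term scales as in Eq.~(\ref{eq:scaling}), so that $\widehat\psi^{\,k}_I$ also obeys Eq.~(\ref{eq:exact}).

In an overlap with a bulk mode, the sum over $\lambda$ unfolds the torus into the plane.
Carrying out the angular integration first, we find
\begin{align}
\langle\psi_{\rm B},\widehat\psi^{\,k}_I\rangle_0=0\quad(k\geq1),\qquad
\langle\psi_{\rm B},\widehat\psi^{\,-j}_I\rangle_0=\frac{j!}{M\kappa^j}\,\overline{f_{I,j}[\psi_{\rm B}]}\quad(j\geq0).
\label{eq:unfold}
\end{align}
Thus Eq.~(\ref{eq:poincare}) gives the localized modes with no kinetic mixing with the bulk modes.

These modes need not be holomorphic in $\tau$.
At fixed $(x_1,x_2)$ we have $\partial_{\bar\tau}(|z|^2/y)=z^2/(2iy^2)$, and hence
\begin{align}
\partial_{\bar\tau}\widehat\psi^{\,k}_I=\frac{\pi iM}{4y^2}\,\widehat\psi^{\,k-2}_I .
\end{align}
For $k=1$, we expand the right side in bulk modes by Eqs.~(\ref{eq:bulknorm}) and (\ref{eq:unfold}):
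\begin{align}
\partial_{\bar\tau}\widehat\psi^{\,1}_I=\frac{i}{4M\sqrt y}\sum_A\overline{f_{I,1}[\psi_{\rm B}^A]}\;\psi_{\rm B}^A .
\label{eq:anomaly}
\end{align}

Now take three fields, labeled $(1),(2),(3)$, with $M_3=M_1+M_2$ and $\nu_I^{(3)}=\nu_I^{(1)}+\nu_I^{(2)}$.
We denote their bulk modes by $\psi_{(1)}^A$, $\psi_{(2)}^B$ and $\psi_{(3)}^C$.
A product of zero modes of the first two fields is a zero mode of the third.
For bulk modes, $\psi_{(1)}^A\psi_{(2)}^B=\sum_CY^{ABC}\psi_{(3)}^C$ defines the usual holomorphic couplings \cite{Cremades}.
For a localized mode, matching the poles gives
\begin{align}
\widehat\psi^{\,k}_{I(1)}\,\psi_{(2)}^B=\sum_{l=1}^kf_{I,k-l}[\psi_{(2)}^B]\;\widehat\psi^{\,l}_{I(3)}+\sum_CY_{I,k}^{BC}\,\psi_{(3)}^C ,
\label{eq:product}
\end{align}
where the coefficients with $l\not\equiv\nu_I^{(3)}$ mod $2$ vanish.
By Eq.~(\ref{eq:unfold}), $Y_{I,k}^{BC}$ is the overlap integral $y^{1/2}\langle\psi_{(3)}^C,\widehat\psi^{\,k}_{I(1)}\psi_{(2)}^B\rangle_0$.
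Unfolding once more, we obtain
\begin{align}
Y_{I,k}^{BC}=\frac{\sqrt y}{M_3}\sum_{j=0}^\infty j!\left(\frac{y}{\pi M_3}\right)^j\overline{f_{I,j}[\psi_{(3)}^C]}\;f_{I,j+k}[\psi_{(2)}^B].
\label{eq:yukawa}
\end{align}
Bulk modes are bounded, so that Cauchy's estimate gives $|f_{I,j}|\leq{\rm const}\,(e\kappa/j)^{j/2}$.
The terms of Eq.~(\ref{eq:yukawa}) are therefore $O((M_2/M_3)^{j/2})$, which justifies the termwise integration.
By Eq.~(\ref{eq:exact}), the coupling has weight $k$.
Its representation is the product of those of the first two modes and the conjugate of that of the third.

For $k=1$, we differentiate Eq.~(\ref{eq:product}) and use Eq.~(\ref{eq:anomaly}). This gives
\begin{align}
\partial_{\bar\tau}Y_{I,1}^{BC}=\frac{i}{4\sqrt y}\left[\frac1{M_1}\sum_AY^{ABC}\,\overline{f_{I,1}[\psi_{(1)}^A]}-\frac1{M_3}\,\psi_{(2)}^B(z_I)\,\overline{f_{I,1}[\psi_{(3)}^C]}\right].
\label{eq:mock}
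\end{align}
In every nonzero term, $f_{I,1}$ is the derivative of a bulk mode which vanishes at $z_I$.
It is thus a holomorphic theta series of weight $3/2$, while $Y^{ABC}$ and $\psi_{(2)}^B(z_I)$ are holomorphic of weight $1/2$.
Eq.~(\ref{eq:mock}) is the holomorphic anomaly equation of a completed mixed mock modular form \cite{DMZ} of weight one.
This is consistent with a holomorphic superpotential, since the dependence on $\bar\tau$ arises from removing the kinetic mixing.

The right side of Eq.~(\ref{eq:mock}) can be nonzero.
Let the first field be that of Eq.~(\ref{eq:example}), which has no bulk modes, and let the second have $(M;\nu_I)=(2;0,0,0,0)$.
The third has one bulk mode, proportional to $\Theta_1\Theta_2\Theta_3$, with simple zeros at $z_1,z_2,z_3$.
The second has the bulk mode $\Theta_0^2$, which does not vanish there.
Hence the first term in Eq.~(\ref{eq:mock}) is absent and the second is nonzero for some $B$.

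The selection rule of Ref.~\cite{Zero}, derived from the leading behavior of the wave functions near the fixed point, excludes couplings of one localized and two bulk modes.
Eq.~(\ref{eq:yukawa}) gives the correction to that rule.
After canonical normalization it is multiplied by a factor of order $g_k(\epsilon)^{-1/2}$.
For simple poles, the suppression is only $[\ln(1/\epsilon)]^{-1/2}$.

\section{Conclusion}
\label{sec:conclusion}

We have determined the modular symmetry of localized modes on $T^2/\Z_2$ with both bulk and localized fluxes.
Holomorphy and the minimal K\"ahler metric force the leading coefficients of the poles to be constant.
The weight is then the order of the pole, and the representation is fixed by Aharonov--Bohm phases of the bulk flux.
The flavor group is $S_3$, $S_4$ or $\Delta'(96)$ for $\gcd(M,4)=4$, $2$ or $1$.
In a modular invariant background, the localized fluxes decide how many multiplets appear and which weights they carry.
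When only two of the three fluxes $\nu_1,\nu_2,\nu_3$ are equal, the corresponding pair of modes has $\Sigma(32)$, $D_4$ or a cyclic group as its flavor group.

We have also given two explicit bases.
The first is holomorphic in $\tau$ and shows that all these groups are realized.
The second is orthogonal to the bulk modes and leads to Yukawa couplings of mock modular type.
It would be interesting to compare them with the non-holomorphic couplings used in bottom-up models \cite{QuDing}.

Our analysis is at tree level and assumes $\ell_I\geq0$.
For $M<0$, the restriction on weights and representations holds for all orders, but we have not listed which multiplets with $k<2-M$ exist.
The stability of the flux configurations and fits to quark and lepton masses remain to be studied.

\appendix

\section{Inner product on the blow-up manifold}
\label{ap:cap}

We use the blow-up of Refs.~\cite{Index,Zero} and omit the index $I$.
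Let $r=\epsilon\sqrt y$.
The cap is the region $|z'|\leq r/3$ of a sphere of radius $r_S=r/\sqrt3$, with area element $4r_S^4\,d^2z'/(r_S^2+|z'|^2)^2$.
Its zero modes are holomorphic functions of $z'$ multiplied by $(r_S^2+|z'|^2)^{-(M'-1)/2}$.
Conservation of flux requires $M'-1=2\nu+2\pi M\epsilon^2$.

Put $z'=Z^2/(3r)$ and $s=|Z|/r$.
The area element becomes $16s^2d^2Z/(3+s^4)^2$.
Up to a smooth gauge transformation, the wave function just outside the cap is $(Z/|Z|)^\nu$ times Eq.~(\ref{eq:laurent}).
Its continuation into the cap is
\begin{align}
e^{-\pi M\epsilon^2/2}\left(\frac4{3+s^4}\right)^{(M'-1)/2}\left(\frac Zr\right)^\nu\sum_jf_jZ^j .
\end{align}
Indeed, the values agree at $s=1$, and the radial derivatives agree by the flux condition.
Since $j+\nu$ is even, the holomorphic factor is a Laurent series in $z'$.
It is regular at $z'=0$ exactly when Eq.~(\ref{eq:allowed}) holds.
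Including the area element, we obtain Eq.~(\ref{eq:inner}) with
\begin{align}
W(s)=s^{2\nu+2}\left(\frac4{3+s^4}\right)^{2\nu+2+2\pi M\epsilon^2}e^{\pi M\epsilon^2(s^2-1)},
\end{align}
which has the properties stated in subsection~\ref{subsec:local}.

\section{Useful relations of wave functions}
\label{ap:theta}

In the convention of Ref.~\cite{KOTU}, the $M=1$ bulk modes are
\begin{align}
\Theta_I(z,\tau)=e^{2\pi i\alpha_1\alpha_2}e^{\pi iz\frac{\im z}y}\,\vartheta\begin{bmatrix}\alpha_1\\-\alpha_2\end{bmatrix}(z,\tau),
\end{align}
with $(\alpha_1,\alpha_2)=(\frac12,\frac12),(\frac12,0),(0,\frac12),(0,0)$ for $I=0,1,2,3$.
They transform as \cite{ThreeGen,KOTU}
\begin{align}
\begin{array}{l}
S:\ (\Theta_0,\Theta_1,\Theta_2,\Theta_3)\to(-\tau)^{1/2}e^{\pi i/4}\,(i\Theta_0,\Theta_2,\Theta_1,\Theta_3),\\[2pt]
T:\ (\Theta_0,\Theta_1,\Theta_2,\Theta_3)\to(e^{\pi i/4}\Theta_0,\,e^{\pi i/4}\Theta_1,\,\Theta_3,\,\Theta_2).
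\end{array}
\label{eq:thetaST}
\end{align}
The half-period shifts and Jacobi's identity $\partial_z\Theta_0(0)=i\pi\Theta_1(0)\Theta_2(0)\Theta_3(0)$ show that $F_1,F_2,F_3$ in Eq.~(\ref{eq:examplewave}) have the residues $-1/\pi$, $-i/\pi$ and $-e^{\pi i/4}/\pi$ at $z_1,z_2,z_3$.
This fixes the coefficients in that equation.
From Eq.~(\ref{eq:thetaST}),
\begin{align}
\begin{array}{l}
S:\ (F_1,F_2,F_3)\to(-\tau)\,i\,(F_2,F_1,F_3),\\[2pt]
T:\ (F_1,F_2,F_3)\to(F_1,\,e^{\pi i/4}F_3,\,e^{\pi i/4}F_2).
\end{array}
\end{align}
Substitution into Eq.~(\ref{eq:examplewave}) reproduces Eq.~(\ref{eq:exact}) with $k=1$ and $\omega=i$.

\end{document}
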